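\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bt}{{\bf t}}
\newcommand{\GW}{{\rm GW}}
\newcommand{\DT}{{\rm DT}}
\newcommand{\PT}{{\rm PT}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\ver}{{\rm ver}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\eu}{{\rm eu}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\F}{\mathcal F}
\newcommand{\sO}{\mathsf O}
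\newcommand{\sG}{\mathsf G}
\newcommand{\sw}{\mathsf w}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\wtau}{\tilde\tau}

\begin{document}
\title[Partition functions of trivial elliptic fibrations]
{The Gromov-Witten and Donaldson-Thomas partition functions
of trivial elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve and $S$ a smooth projective surface.
We compute both sides of the Gromov-Witten/Donaldson-Thomas
correspondence for $E\times S$, for all curve classes and all
primary fields. If $S$ is not rational, the answer is a closed
product formula. If $S$ is rational, it is a weighted sum over the
torus fixed points of the Hilbert schemes of a toric deformation of $S$.
\end{abstract}

\maketitle

\section{\bf Introduction}

The Gromov-Witten/Donaldson-Thomas correspondence was proposed in
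\cite{MNOP1, MNOP2}. For $X=E\times S$, Edidin and Qin \cite{EQ}
proved it when $\int_\beta K_X=0$, and when all the insertions come
from $S$. They did so by evaluating both sides, and the only
nonzero contributions are the Euler characteristics $\chi(S^{[d]})$
of the Hilbert schemes of points. With stable pairs in place of ideal
sheaves, the correspondence has since been proved for products of a
toric surface and a curve \cite{PP}, for threefolds with nef
anticanonical class \cite{Par}, and for toric pairs \cite{MR}.
Products of an elliptic surface and a curve are studied in \cite{ObP}.
The correspondence alone does not give the values of the invariants.
In this paper we remove both hypotheses of \cite{EQ} and find these values.

We first fix notation. Let $\bt=\sum_a t_a\gamma_a$, where
$\{\gamma_a\}$ is a homogeneous basis of $H^*(X;\Q)$ and $t_a$ is a
formal variable of the parity of $\gamma_a$. Put
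$\mathfrak d=-\int_\beta K_X$, $p=e^{iu}=-q$ and $p^{1/2}=e^{iu/2}$.
The reduced partition functions (Subsect.~\ref{gw_inv} and
Subsect.~\ref{dt_inv}) are collected in
\begin{align*}
\bZ_\GW(X)&=1+\sum_{\beta\ne0}Q^\beta(-iu)^{\mathfrak d}\,
 \bZ'_\GW\big(X;u\,|\,e^{\tau_0(\bt)}\big)_\beta,\\
\bZ_\DT(X)&=1+\sum_{\beta\ne0}Q^\beta p^{-\mathfrak d/2}\,
 \bZ'_\DT\big(X;q\,|\,e^{\wtau_0(\bt)}\big)_\beta .
\end{align*}

\begin{conjecture}\label{conj}
(\cite{MNOP1, MNOP2}) The coefficients of $\bZ_\DT(X)$ are rational
functions of $p^{1/2}$, and $\bZ_\GW(X)=\bZ_\DT(X)$.
\end{conjecture}

Let $\beta_0=[E\times{\rm pt}]$. For $\alpha\in H_2(S;\Q)$, let
$\bt_\alpha\in H^*(E)$ be the integral of $\bt$ over $\alpha$. Define
\[
v=Q^{\beta_0}\exp\int_{\beta_0}\bt,\qquad
y_\alpha=Q^\alpha\int_E\exp(\bt_\alpha).
\]
For an integer $n$ and a partition $\lambda$ with transpose $\lambda'$, put
\[
[n]=p^{n/2}-p^{-n/2},\qquad
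\sw_\lambda=\frac1{[1]}+[1]\sum_{(a,b)\in\lambda}p^{\,b-a}.
\]

\begin{theorem}\label{thm1}
Let $X=E\times S$, where $S$ is a smooth projective surface which is
not rational. Write $S$ as a $k$-fold blow-up of a minimal surface
$S_0$, and let $\ell_1,\dots,\ell_k$ be the classes of the total
transforms of the exceptional curves.

{\rm (i)} If $K_{S_0}$ is nef, then $\bZ_\GW(X)$ and $\bZ_\DT(X)$
are both equal to
\begin{equation}\label{nef}
\prod_{n\ge1}(1-v^n)^{-\chi(S_0)}\cdot
\prod_{j=1}^k\sum_\lambda v^{|\lambda|}\exp(\sw_\lambda y_{\ell_j}).
\end{equation}

{\rm (ii)} Otherwise $S$ has a ruling $\pi:S\to C$ over a curve of
positive genus, with fiber class $F$. Then $\bZ_\GW(X)$ and
$\bZ_\DT(X)$ are both equal to
\begin{multline}\label{ruled}
\exp\Big(-Q^F\int_{E\times C}e^{\pi_*\bt}\Big)\cdot
\prod_{n\ge1}\prod_{\pm}\big(1-v^ne^{\pm2[n]y_{F/2}}\big)^{-\chi(C)}\\
\cdot\prod_{j=1}^k\sum_\lambda v^{|\lambda|}
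\exp\big(\sw_\lambda y_{\ell_j}+\sw_{\lambda'}y_{F-\ell_j}\big).
\end{multline}
\end{theorem}
\begin{proof}
For (i), combine Propositions~\ref{gw_nef} and~\ref{dt_nef}.
For (ii), combine Propositions~\ref{gw_ruled} and~\ref{dt_ruled}.
\end{proof}

Every rational surface is deformation equivalent to a toric one.
So let $S$ be toric with torus $T$, and let $\C^*$ act on $\PP^1$ with
tangent weight $\epsilon$ at $0$. For a fixed point $\xi\in S^{[d]}$
and $t\in H_T^*(S)$, define
\begin{equation}\label{V}
V_\xi(t)=\sum_Z q^{\chi(\mathcal O_Z)-d}\,p^{K_S\cdot\alpha/2}Q^\alpha
\exp\Big(\int_{[Z]}t\Big)\frac{\eu(T_\xi S^{[d]})}{\eu(T_Z^\vir)}.
\end{equation}
Here $Z$ runs over the $(T\times\C^*)$-fixed subschemes of
$\PP^1\times S$ of dimension at most one which agree with
$\PP^1\times\xi$ away from the fiber over $0$. The class $\alpha$ is
the image of $[Z]$ in $H_2(S;\Z)$, and $\eu$ is the equivariant Euler
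class. Thus \eqref{V} is a sum over box configurations with the
explicit vertex and edge weights of \cite{MNOP1, MNOP2}.

\begin{theorem}\label{thm2}
Let $X=E\times S$ with $S$ a smooth projective toric surface. The limit
\[
U_\xi(t)=\int_{[\xi]}t+
\lim_{\epsilon\to0}\epsilon\log\frac{V_\xi(t)}{V_\xi(0)}
\]
exists, and in $T$-equivariant cohomology
\begin{equation}\label{toric}
\bZ_\GW(X)=\bZ_\DT(X)=\sum_{d\ge0}Q^{d\beta_0}
\sum_{\xi\in(S^{[d]})^T}\exp\int_EU_\xi(\bt).
\end{equation}
In $U_\xi(\bt)$, we regard $\bt$ as a class on $S$ with coefficients
in $H^*(E)$.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{dt_toric} and~\ref{dt_rat}.
\end{proof}

\begin{corollary}
Conjecture~\ref{conj} holds for $E\times S$, for every smooth
projective surface $S$.
\end{corollary}

If $\bt$ comes from $S$, all the integrals over $E$ vanish, and each
formula becomes the series $\sum_d\chi(S^{[d]})Q^{d\beta_0}$ of
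\cite{EQ}. For other insertions, all genera contribute. For instance,
in case (i) take the classes $m\ell_1+d\beta_0$ and $m$ insertions
$[{\rm pt}]\otimes D$, where $D$ is a divisor with $D\cdot\ell_1=1$.
After division by $\sum_d\chi(S^{[d]})v^d$, the resulting series is
the $m$-point function of Bloch and Okounkov \cite{BO} with all
arguments equal to $p$. For $m=1$ it is
\[
\frac1{p^{1/2}-p^{-1/2}}\prod_{n\ge1}
\frac{(1-v^n)^2}{(1-pv^n)(1-p^{-1}v^n)}.
\]

The proofs start from the relative theory of $\PP^1\times S$, viewed
as a family of operators on a Fock space as in \cite{OP3, MO}.
Lemma~\ref{spec} expresses all the invariants of $E\times S$, odd
insertions included, through the eigenvalues of these operators.
For a ruled surface we compute the operators in vertical classes
and find a filtration which makes them triangular. For a toric surface
we read the eigenvalues off \eqref{V}.

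Several ideas are borrowed. Monodromy is used to treat odd classes in
\cite{OP2}, and to replace vanishing cohomology by diagonals in
\cite{ABPZ}. The Gromov-Witten operators are instances of the quantum
Hamiltonians of \cite{BR}. Eigenvalues are obtained from the
asymptotics of vertex functions in \cite{PSZ}, and our treatment of
blow-ups follows \cite{Hu}. The comparison of the two theories rests
on the toric results of \cite{PP} and \cite{KLT}.

We do not have a product formula for rational surfaces, whose
partition functions contain the counts of rational curves through
points. Nor do we prove a descendent correspondence. Remark~\ref{desc}
answers a question of \cite{EQ} about descendents in the negative.

\section{\bf Gromov-Witten theory}

\subsection{\bf Gromov-Witten invariants}\label{gw_inv}

Let $\Mbar'_{g,r}(X,\beta)$ be the moduli space of stable maps with
possibly disconnected domain and no contracted connected component. Then
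\[
\bZ'_\GW\Big(X;u\,\Big|\prod_{j=1}^r\tau_0(\gamma_j)\Big)_\beta
=\sum_g u^{2g-2}\int_{[\Mbar'_{g,r}(X,\beta)]^\vir}
\prod_{j=1}^r\ev_j^*\gamma_j .
\]

In this subsection $S$ is any smooth projective surface. To avoid signs,
we extend the coefficients by odd parameters, and
$\gamma,\gamma',s,t$ denote even elements of $H^*(S)$ with such
coefficients. We write $\partial_\gamma$ for the derivative in $t$ in
the direction $\gamma$, and $\omega$ for the point class of a curve.
A curve class on a product of a curve with $S$ is recorded by its two
projections $(d,\alpha)$ and weighted by
$Q^\alpha(-iu)^{-K_S\cdot\alpha}$. In each of our applications, the
projections determine the effective class.

Let $\F=\bigoplus_d\F_d$ be the Fock space of the operators
$\fa_m(\gamma)$, $m\ne0$, with
\[
[\fa_m(\gamma),\fa_n(\gamma')]=m\,\delta_{m+n,0}\int_S\gamma\gamma'.
\]
The disconnected invariants of $\PP^1\times S$ relative to the fibers
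over $0$ and $\infty$, with an insertion $I$, define an operator
$\langle I\rangle$ on $\F_d$. We include a factor $u$ for each
relative point, so that the degeneration formula \cite{Li} is
composition of operators.

We need one more insertion, $\tau(\gamma,\gamma')$. It consists of two
marked points carrying $\gamma$ and $\gamma'$, together with the
divisor class on which they have the same image in the expanded base
curve. This is the relative diagonal of the base curve; such insertions
are treated in \cite{PP, Ob}. On $E\times S$ it is the combination of
primary fields given by the K\"unneth decomposition of the diagonal
$\Delta\subset E\times E$. In a degeneration of the base curve the two
points stay on one component. So $\tau(\gamma,\gamma')$ is distributed
among the components in the same way as $\tau_0(\gamma)$.

Fix a finite sum $\kappa=\sum_l\gamma_l\otimes\gamma_l'$. Put
$\tau(\kappa)=\sum_l\tau(\gamma_l,\gamma_l')$, and
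$\kappa(O)=\sum_lO_{\gamma_l}O_{\gamma_l'}$ for any family $O_\gamma$
which is linear in $\gamma$. With a formal variable $\sigma$, define
\[
\sO_\gamma(t,\sigma)=
\big\langle\tau_0(\omega\gamma)\,e^{\tau_0(t)+\sigma\tau(\kappa)}\big\rangle .
\]

\begin{lemma}\label{ident}
{\rm (i)} $\partial_\gamma\sO_{\gamma'}=\partial_{\gamma'}\sO_\gamma$.

{\rm (ii)} $\partial_\sigma\sO_\gamma=\partial_\gamma\kappa(\sO)$.

{\rm (iii)} The series of $E\times S$ of degree $d$ over $E$, with
insertion $e^{\tau_0(t+\omega s)+\sigma\tau(\kappa)}$, is the
supertrace of $\exp\sO_s(t,\sigma)$ on $\F_d$.
\end{lemma}
\begin{proof}
The insertion $I=e^{\tau_0(t)+\sigma\tau(\kappa)}$ is pulled back from
the rubber moduli space, whose virtual dimension is smaller by one.
So only unmarked trivial covers contribute to $\langle I\rangle$, and
$\langle I\rangle={\rm Id}$.

The rigidification lemma \cite{MP} says that a rubber integral equals
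the rigid integral in which one marked point, of our choice, is required
to lie over $1\in\PP^1$. Apply it to the rubber insertion
$\tau_0(\gamma)\tau_0(\gamma')I$, choosing each of the first two points
in turn. This gives (i). Applied in the same way to
$\tau_0(\gamma)\tau(\gamma_l,\gamma_l')I$, it gives
\[
\big\langle\tau_0(\omega\gamma)\tau(\gamma_l,\gamma_l')I\big\rangle
=\big\langle\tau_0(\gamma)\tau_0(\omega\gamma_l)
\tau_0(\omega\gamma_l')I\big\rangle .
\]
Degenerating $\PP^1$ so as to separate the two point classes, we see
that the right side is $\partial_\gamma(\sO_{\gamma_l}\sO_{\gamma_l'})$.
This proves (ii). For (iii), degenerate $E$ to a cycle of rational
curves with at most one insertion $\tau_0(\omega s)$ on each.
\end{proof}

\begin{lemma}\label{spec}
Suppose that the operators $\sO_\gamma(t,0)$ preserve a fixed finite
filtration of $\F_d$, and that on the associated graded space
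\[
\sO_\gamma(t,0)=P(t)\,{\rm diag}\big(\partial_\gamma U_j(t)\big)\,P(t)^{-1}
\]
for an even invertible matrix $P$ and functions $U_j$. Then the
coefficient of $Q^{d\beta_0}$ in $\bZ_\GW(E\times S)$ is
\begin{equation}\label{spec1}
\sum_j(-1)^{|j|}\exp\int_EU_j(\bt),
\end{equation}
where $|j|$ is the parity of the $j$-th eigenvector.
\end{lemma}
\begin{proof}
By Lemma~\ref{ident}~(ii), the operators $\sO_\gamma(t,\sigma)$ also
preserve the filtration. So we may work on the associated graded space.
Extend $U_j$ and then $P$ to power series in $\sigma$ by solving
\[
\partial_\sigma U_j=\kappa(\partial U_j),\qquad \partial_\sigma P=PB,
\]
where
\[
D_\gamma={\rm diag}(\partial_\gamma U_j),\quad
A_\gamma=P^{-1}\partial_\gamma P,\quad
B=\sum_l\big(A_{\gamma_l}D_{\gamma_l'}+D_{\gamma_l}A_{\gamma_l'}\big).
\]
We claim that $\sO_\gamma=PD_\gamma P^{-1}$. Assume this modulo
$\sigma^n$ for some $n\ge1$, and compute modulo $\sigma^n$.
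Lemma~\ref{ident}~(i) gives
$[A_\gamma,D_{\gamma'}]=[A_{\gamma'},D_\gamma]$. Hence
$[A_\gamma,\kappa(D)]=[B,D_\gamma]$, and
\begin{align*}
\partial_\sigma\sO_\gamma
&=P\big(\partial_\gamma\kappa(D)+[A_\gamma,\kappa(D)]\big)P^{-1}\\
&=P\big(\partial_\sigma D_\gamma+[B,D_\gamma]\big)P^{-1}
=\partial_\sigma(PD_\gamma P^{-1}).
\end{align*}
So the claim holds modulo $\sigma^{n+1}$, and by induction it holds
exactly. The supertrace in Lemma~\ref{ident}~(iii) is therefore
$\sum_j(-1)^{|j|}\exp\partial_sU_j(t,\sigma)$.

Let $\Box$ be the second order differential operator in $\bt$ which
inserts $\tau(\kappa)$. For any function $U$ we have
\[
\Box\exp\int_EU(\bt)=
\Big(\int_E\kappa(\partial U)(\bt)\Big)\exp\int_EU(\bt).
\]
Indeed, the term with second derivatives of $U$ contains
$[\Delta]|_\Delta=c_1(T_E)=0$. It follows that
$e^{\sigma\Box}\exp\int_EU_j(\bt)=\exp\int_EU_j(\bt,\sigma)$.
At $\bt=t+\omega s$ this equals $\exp\partial_sU_j(t,\sigma)$.
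Since $\kappa$ is arbitrary, \eqref{spec1} gives the correct value on
every product of insertions $\tau_0(\gamma)$, $\tau_0(\omega\gamma)$
and $\tau(\gamma,\gamma')$.

Finally, fix the classes on $S$ in $r$ primary insertions. The true
invariant and the one given by \eqref{spec1} are then linear forms on
$H^*(E)^{\otimes r}$. Both are invariant under the monodromy group
${\rm SL}_2(\Z)$, hence under its Zariski closure ${\rm SL}_2$. So they
are determined by their values on invariant tensors. By the first
fundamental theorem of invariant theory, these tensors are spanned by
products of $1$, $\omega$ and $[\Delta]$ placed in disjoint sets of
factors. Thus the two forms agree.
\end{proof}

\subsection{\bf The computations}

\begin{notation}\label{nota}
(i) Let $\pi:S\to C$ be the blow-up of a $\PP^1$-bundle $S_0\to C$ at
$k$ points in distinct fibers, with $C$ of any genus. Every ruled
surface is deformation equivalent to such an $S$. The singular fibers
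are $\ell_j\cup\ell_j'$, where $\ell_j'=F-\ell_j$.

(ii) An effective class is \emph{vertical} if its degree over $C$ is
zero. We write $\bZ^\ver$ for the part of a partition function in
vertical classes.

(iii) Let $\mathcal S(u)=\sin(u/2)/(u/2)$. For $a\in\Z^n$ with sum
zero, $\DR_g(a)$ is the double ramification cycle. In particular,
$\DR_0=1$ and $\DR_g(0)=(-1)^g\lambda_g$.
\end{notation}

\begin{lemma}\label{hodge}
Let $L$ be $\mathcal O$ or $\mathcal O(-1)$ on $\PP^1$. Let
$\mathcal H_L$ be the rank-$g$ bundle on $\Mbar_{g,n}(\PP^1,1)$ with
fiber $H^1(\mu^*L)$ at a map $\mu$. For $n\ge1$,
\[
\sum_gu^{2g}\int_{[\Mbar_{g,n}(\PP^1,1)]^\vir}
\DR_g(a)\,c_g(\mathcal H_L)\prod_{j=1}^n\ev_j^*\omega
=\mathcal S(u)^{\deg L}\prod_{j=1}^n\mathcal S(a_ju).
\]
\end{lemma}
\begin{proof}
We localize. Give $T_0\PP^1$ weight $1$ and $L_0$ weight $-1$, and
lift $\omega$ to $[0]$. The contributing fixed loci are
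$\Mbar_{g_0,n+1}\times\Mbar_{g_\infty,1}$, with the usual conventions
for unstable factors. On them $\DR_g(a)$ restricts to
$\DR_{g_0}(0,a)\otimes(-1)^{g_\infty}\lambda_{g_\infty}$.
So the series is a product of a factor from $0$ and a factor from
$\infty$, and the latter does not depend on $a$.

By Mumford's relation, the factor from $0$ is
\[
\sum_g(-u^2)^g\int_{\Mbar_{g,n+1}}\DR_g(0,a)\,\psi_0^{2g-2+n}
=\frac{\prod_j\mathcal S(a_ju)}{\mathcal S(u)},
\]
where the equality is \cite[Theorem~1]{BSSZ}. If $L=\mathcal O(-1)$,
then $L_\infty$ has weight $0$. Since $\lambda_g^2=0$ for $g>0$, the
factor from $\infty$ is $1$. If $L=\mathcal O$, the same relation shows
that the whole series is $1$ for $a=0$. So the factor from $\infty$ is
$\mathcal S(u)$.
\end{proof}

Let $\phi_m$ be the $H^*(S)$-valued operator defined by
$\int_S\gamma\phi_m=\fa_m(\gamma)$, and put
\[
\Phi(x)=t-i\sum_{m\ne0}\frac{[m]}m\,\phi_mx^{-m}.
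\]
Colons denote normal ordering, and ${\rm CT}$ the constant term in $x$.

\begin{lemma}\label{ops}
Let $S$ be as in Notation~\ref{nota}. The vertical part of
$\sO_\gamma(t,0)$ is $\partial_\gamma\sG$, where
$\sG=\sG^0+\sG^F+\sum_j(\sG^{\ell_j}+\sG^{\ell_j'})$ and
\begin{gather*}
\sG^0=\sum_{m>0}\int_St\,\phi_{-m}\phi_m,\qquad
\sG^F=-Q^F\,{\rm CT}\int_C:\!\exp(\pi_*\Phi)\!:\,,\\
\sG^\ell=\frac{Q^\ell}{[1]}\,{\rm CT}:\!\exp\Big(\int_\ell\Phi\Big)\!:
\qquad(\ell=\ell_j,\ell_j').
\end{gather*}
\end{lemma}
\begin{proof}
Since $\langle e^{\tau_0(t)}\rangle={\rm Id}$, the operator
$\sO_\gamma(t,0)$ is the normally ordered generating series for the
connected component carrying $\tau_0(\omega\gamma)$. Suppose this
component has genus $g$, class $\alpha$, and $n$ interior and relative
points in all. Let $a_j$ be the signed contact orders, with $a_j=0$ at
interior points. By rigidification and the product formula \cite{LQ},
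its invariants are integrals over
\[
\zeta=\ev_*\big(\DR_g(a)\cap[\Mbar_{g,n}(S,\alpha)]^\vir\big).
\]
This is a cycle of dimension $n-1-K_S\cdot\alpha$ on $S^n$.

Let $\alpha=0$. Then $n\ge3$, because the component is not contracted,
and $\zeta$ lies on the small diagonal. So $\zeta\ne0$ forces $n=3$.
The coefficient of the small diagonal is then $\int\DR_g(a)\lambda_g^2$,
which is $1$ for $g=0$ and zero otherwise. This gives $\sG^0$.

Let $\alpha$ be vertical and not a multiple of $F$. Then $\zeta$ lies
on some $(\ell_j\cup\ell_j')^n$, so $\zeta\ne0$ forces
$-K_S\cdot\alpha\le1$. Hence $\alpha$ is $\ell=\ell_j$ or $\ell_j'$,
and $\zeta$ is a multiple of $[\ell^n]$. The multiple is given by
Lemma~\ref{hodge} with $L=\mathcal O(-1)$.

Let $\alpha=bF$ with $b\ge1$. Then $\zeta$ lies on the $n$-th fiber
power of $S$ over $C$, which is irreducible of dimension $n+1$.
So $\zeta\ne0$ forces $b=1$, and $\zeta$ is a multiple of the fiber
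power. Restriction to a general fiber shows that the multiple is given
by Lemma~\ref{hodge} with $L=\mathcal O$.

In the last two cases, a relative point of order $m$ contributes
$u\,\mathcal S(mu)=-i[m]/m$. The remaining factor is
$(-iu)u^{-2}/\mathcal S(u)=1/[1]$ for $\ell$, and $(-iu)^2u^{-2}=-1$
for $F$. Summing over $n$ and $a$ gives $\sG^\ell$ and $\sG^F$.
\end{proof}

\begin{proposition}\label{gw_ruled}
Let $S$ be as in Notation~\ref{nota}. Then $\bZ_\GW^\ver(E\times S)$
equals \eqref{ruled}. If $C$ has positive genus, then
$\bZ_\GW(E\times S)=\bZ_\GW^\ver(E\times S)$.
\end{proposition}
\begin{proof}
Choose $h\in H^2(S_0;\Q)$ with $h\cdot F=1$ and $h^2=0$. Then
\[
H^*(S)=H^*(C)\oplus H^*(C)h\oplus\bigoplus_j\Q\ell_j .
\]
For $\theta\in H^r(C)$, give $\theta$ and $\theta h$ weight $r-1$.
Give $\ell_j$ weight $0$. The intersection pairing has weight $0$. So
$\F$ inherits a grading in which $\fa_m(\gamma)$ has the weight of
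$\gamma$. We show that no term of $\sG$ lowers the weight, and we find
the part of weight $0$.

The operator $\sG^0$ is the derivation which acts on the generators
$\fa_{-m}(\cdot)$ by cup product with $mt$. Cup product with $1$ or $h$
preserves the weight, and cup product with the other basis classes
raises it. So in weight $0$ we replace $t$ by $t_0+(t\cdot F)h$, where
$t_0$ is the component of $t$ in $H^0(S)$.

The component of $\pi_*\phi_m$ in $H^r(C)$ has weight $1-r$. Consider
a term of $\sG^F$ with $n$ factors $\pi_*\phi_m$, in which the factors
$\pi_*t$ have total degree $r$. Its weight is $n-2+r$. Here $n\ne1$,
since we take a constant term, and $n=0$ forces $r=2$. So the weight is
nonnegative, and the part of weight $0$ is
\[
-Q^F\int_Ce^{\pi_*t}+Q^Fe^{t\cdot F}\sum_{m>0}\frac{[m]^2}{m^2}
\int_C\pi_*\phi_{-m}\,\pi_*\phi_m .
\]
The last integral is the derivation acting on the generators
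$\fa_{-m}(\cdot)$ by $m\pi^*\pi_*$. Thus, up to the scalar
$d\,t_0-Q^F\int_Ce^{\pi_*t}$, the part of $\sG^0+\sG^F$ of weight $0$
is a derivation of the Fock space of $S_0$. Its derivative
$\partial_\gamma$ acts on the span of $\fa_{-m}(\theta)$ and
$\fa_{-m}(\theta h)$ by
\[
(\gamma\cdot F)\begin{pmatrix}0&Q^Fe^{t\cdot F}[m]^2/m\\m&0\end{pmatrix}.
\]
After adjoining $Q^{\pm F/2}$, these matrices are simultaneously
diagonalizable, with eigenvalues
$\partial_\gamma\big(\pm2[m]Q^{F/2}e^{t\cdot F/2}\big)$.

It remains to treat the Fock space of $\Q\ell_j$. The operators
$b_m=-i\fa_m(\ell_j)$ satisfy $[b_m,b_{-m}]=m$, and
$\sG^{\ell_j}=Q^{\ell_j}e^{t\cdot\ell_j}\mathcal E$, where
\[
\mathcal E=\frac1{[1]}\,{\rm CT}:\!\exp\Big(\sum_{m\ne0}
\frac{[m]}mb_mx^{-m}\Big)\!:.
\]
Under the boson-fermion correspondence, this is the operator
$\mathcal E_0(iu)$ of \cite[Sect.~2]{OP1}. It is diagonal in the Schur
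basis, with eigenvalue $\sum_{a\ge1}p^{\lambda_a-a+1/2}=\sw_\lambda$ on
$s_\lambda$. Since $\fa_m(F)$ has weight $1$, the part of
$\sG^{\ell_j'}$ of weight $0$ has the same form with $b_m$ replaced by
$-b_m$. This substitution exchanges $s_\lambda$ and
$\pm s_{\lambda'}$. So the eigenvalue of that part on $s_\lambda$ is
$Q^{\ell_j'}e^{t\cdot\ell_j'}\sw_{\lambda'}$.

Lemma~\ref{spec} now applies, and the sum over eigenvectors factors.
The scalar terms give the first factor of \eqref{ruled} and replace
$Q^{\beta_0}$ by $v$. For each $m$ and each sign, the graded symmetric
algebra on $H^*(C)$ gives $(1-v^me^{\pm2[m]y_{F/2}})^{-\chi(C)}$.
The Schur bases give the last $k$ factors.

Finally, let $C$ have positive genus, and let $dz$ and $\theta$ be
nonzero holomorphic $1$-forms on $E$ and $C$. The form
$dz\wedge\theta$ defines a cosection of the obstruction sheaf
\cite[Sect.~6]{KL}. It is surjective at a map $\mu$ unless the image of
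$d\mu$ lies in the kernel of $dz\wedge\theta$, which forces
$\mu^*\theta=0$. So in a nonvertical class it is everywhere surjective,
and the virtual class vanishes by \cite{KL}.
\end{proof}

\begin{proposition}\label{gw_nef}
If $K_{S_0}$ is nef, then $\bZ_\GW(E\times S)$ equals \eqref{nef}.
\end{proposition}
\begin{proof}
By deformation invariance, we may assume that $S$ is the blow-up of
$S_0$ at distinct points. Put $\ell=\bigsqcup_j\ell_j$. Deformation to
the normal cone degenerates $S_0$ and $S$ to
\[
S\cup_\ell\bigsqcup_j\PP^2\qquad\text{and}\qquad
S\cup_\ell\bigsqcup_j\mathbb F_1
\]
respectively. Here $\ell_j$ is glued to a smooth rational curve $H$
with $H^2=1$. We multiply both degenerations by $E$. We extend the
classes from $E\times S_0$ by pull-back, and we extend $\ell_j$ to the
negative section of $\mathbb F_1$.

Let $\beta_1$ be a class occurring on the component $E\times S$, and
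let $m\ge0$ be its intersection number with $E\times\ell$. Without
interior markings, the relative moduli space has virtual dimension at most
\begin{equation}\label{vd}
-K_S\cdot\beta_1=-K_{S_0}\cdot\beta_1-m\le-m .
\end{equation}
So its primary invariants vanish for $m>0$, and only empty boundary
conditions occur in the two degeneration formulas. Both formulas are
thus products, and they have the same factor from $E\times S$.
Dividing one by the other, we get
\begin{equation}\label{fact}
\bZ_\GW(E\times S)=\bZ_\GW(E\times S_0)\prod_jB_j .
\end{equation}
Here $B_j$ is the ratio of the series of $E\times(\mathbb F_1,H)$ and
$E\times(\PP^2,H)$ with empty boundary conditions. It is a series in
$Q^{\beta_0}$, $Q^{\ell_j}$, $\bt_{\ell_j}$ and
$\bt|_{E\times{\rm pt}}$ which does not depend on $S_0$.

On $E\times S_0$, effective classes have $\mathfrak d\le0$. The
invariants vanish if $\mathfrak d<0$, and they are computed in
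\cite{EQ} if $\mathfrak d=0$. This gives
$\bZ_\GW(E\times S_0)=\prod_n(1-v^n)^{-\chi(S_0)}$.

To find $B_j$, note that \eqref{fact} holds for an arbitrary $S_0$ if
we keep only the classes with zero image in $S_0$. Indeed, $\beta_1$ is
then a nonnegative combination of $\beta_0$ and the $\ell_j$, so
$m\le0$. Take $S_0=\PP^1\times\PP^1$ and $k=1$.
Proposition~\ref{gw_ruled} then gives
$B_j=\sum_\lambda v^{|\lambda|}\exp(\sw_\lambda y_{\ell_j})$.
\end{proof}

\section{\bf Donaldson-Thomas theory}

\subsection{\bf Donaldson-Thomas invariants}\label{dt_inv}

Let $\mathfrak I_n(X,\beta)$ be the moduli space of ideal sheaves $I_Z$
with $[Z]=\beta$ and $\chi(\mathcal O_Z)=n$, and let $\mathcal I$ be
the universal ideal sheaf. The insertion $\wtau_k(\gamma)$ is the
integral over $X$ of $(-1)^{k+1}\ch_{k+2}(\mathcal I)\gamma$. The series
$\bZ'_\DT(X;q\,|\,I)_\beta$ is
$\sum_nq^n\int_{[\mathfrak I_n(X,\beta)]^\vir}I$ divided by the
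degree-$0$ partition function. For $X=E\times S$ the latter is $1$
\cite{EQ}. Using stable pairs and their universal complex instead, and
omitting the division, we get $\bZ_\PT(X)$.

In both sheaf theories we take $\F_d=H^*(S^{[d]})$, and we weight the
relative invariants of $\PP^1\times S$ by
$q^{n-d}p^{K_S\cdot\alpha/2}Q^\alpha$. The degeneration formula
\cite{LW, MPT} is again composition of operators. Let
$\mathcal B\to M$ be the universal expanded base curve over a moduli
space $M$, and put
\[
c_\gamma=-\int_S\ch_2(\mathcal I)\gamma\in H^*(\mathcal B).
\]
Then $\wtau_0(\gamma)=\int_{\mathcal B/M}c_\gamma$, and
$\wtau_0(\omega\gamma)$ is the restriction of $c_\gamma$ to the section
$1\in\PP^1$. Define
$\wtau(\gamma,\gamma')=\int_{\mathcal B/M}c_\gamma c_{\gamma'}$, and
define $\sO_\gamma(t,\sigma)$ as in Subsect.~\ref{gw_inv}.

\begin{lemma}\label{dt_spec}
Lemmas~\ref{ident} and~\ref{spec} hold for ideal sheaves and for stable
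pairs. They also hold equivariantly for a torus acting on $S$.
\end{lemma}
\begin{proof}
Integrals over $\mathcal B/M$ are additive over the components of a
degeneration. They vanish on the moduli space of cylinders
$\PP^1\times\xi$. Any other moduli space $M$ for $\PP^1\times S$
relative to the two fibers maps to a rubber moduli space $M^\sim$, and
these integrals are pulled back from $M^\sim$.

By rigidification \cite{OP3, MO, Ob}, the section $1\in\PP^1$
identifies $M$ with the universal base curve over $M^\sim$, and
$[M]^\vir$ with the flat pull-back of $[M^\sim]^\vir$. So restricting
$c_\gamma$ or $c_\gamma c_{\gamma'}$ to this section has the same
effect as inserting $\wtau_0(\gamma)$ or $\wtau(\gamma,\gamma')$ on
$M^\sim$. These are the properties used in the proof of
Lemma~\ref{ident}. The proof of Lemma~\ref{spec} uses only
Lemma~\ref{ident} and deformation invariance. Every step is equivariant.
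\end{proof}

\subsection{\bf The computations}

\begin{proposition}\label{dt_toric}
Let $S$ be toric. The limits $U_\xi$ exist, and $\bZ_\DT(E\times S)$
equals the right side of \eqref{toric}. The same holds for $\bZ_\PT$
if $V_\xi$ is replaced by the corresponding localization series
$V_\xi^\PT$ of stable pairs.
\end{proposition}
\begin{proof}
The argument is the same in both theories. Fix $d$. For the moment we
let $t$ and $\gamma$ range over descendents as well, by allowing
$\ch_{k+2}$ in place of $\ch_2$.

For each $\alpha$, the exponents of $q$ in the series below are bounded
from below. For $\alpha=0$ they are nonnegative, and the coefficient of
$Q^0q^0$, which we call the constant term, comes from the cylinders.
The constant term of $\sO_\gamma$ is multiplication by a tautological
class on $S^{[d]}$. It is diagonal in the basis of fixed point classes
$[\xi]$; let $o^\cl_\gamma(\xi)$ be its eigenvalues. The equivariant
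Chern character of $I_\xi$ determines $\xi$. So we can choose
$\gamma_*$ for which the $o^\cl_{\gamma_*}(\xi)$ are distinct.

Consider the moduli spaces for $\PP^1\times S$ relative to the fiber
over $0$. Restrict to the open loci where the object is a flat family
of ideal sheaves of points near $\infty$. With the above weights, define
by $(T\times\C^*)$-localization
\[
\Psi=\sum_{n,\alpha}q^{n-d}p^{K_S\cdot\alpha/2}Q^\alpha\,
\ev_{0*}\big(\ev_\infty^*[\xi]\,e^{\wtau(t)}\cap[\ \cdot\ ]^\vir\big).
\]
This is a column of the capping operator of \cite{Ok}, and its constant
term is $[\xi]$. Now $\epsilon=[0]-[\infty]$ in $H^*_{\C^*}(\PP^1)$.
Inserting $\wtau([\infty]\gamma)$ multiplies $\Psi$ by
$o^\cl_\gamma(\xi)$. To insert $\wtau([0]\gamma)$, we degenerate
$\PP^1$ to the normal cone of $0$ and put $[0]$ on the new component.
We obtain
\begin{equation}\label{qde}
\epsilon\,\partial_\gamma\Psi=
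\big(\sO^\epsilon_\gamma-o^\cl_\gamma(\xi)\big)\Psi,\qquad
\sO^\epsilon_\gamma=\big\langle\wtau([0]\gamma)e^{\wtau(t)}\big\rangle .
\end{equation}
The operator $\sO^\epsilon_\gamma$ is defined by proper moduli spaces.
So it is regular at $\epsilon=0$, with value $\sO_\gamma(t,0)$.

Write $\Psi=\Psi_\xi\,z$, where the scalar $\Psi_\xi$ is the
$[\xi]$-coordinate of $\Psi$. Then \eqref{qde} becomes
\begin{equation}\label{ric}
\epsilon\,\partial_\gamma z
=\sO^\epsilon_\gamma z-(\sO^\epsilon_\gamma z)_\xi\,z,\qquad
\epsilon\,\partial_\gamma\log\Psi_\xi
=(\sO^\epsilon_\gamma z)_\xi-o^\cl_\gamma(\xi).
\end{equation}
We claim that $z$ is regular at $\epsilon=0$. We treat the coefficient
of $Q^\alpha q^m$ by induction, first on the degree of $\alpha$ and
then on $m$. Let $f$ be its $[\eta]$-coordinate, with $\eta\ne\xi$.
By \eqref{ric} and induction,
\[
\epsilon\,\partial_{\gamma_*}f-
\big(o^\cl_{\gamma_*}(\eta)-o^\cl_{\gamma_*}(\xi)\big)f
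\]
is regular. The poles of $f$ come from the normal bundles of finitely
many fixed loci, so their order is bounded independently of $t$.
Looking at the pole of highest order, we see that $f$ has none.
This proves the claim.

Now set $\epsilon=0$ in \eqref{ric}. Then $z$ is a common eigenvector
of the $\sO_\gamma(t,0)$, with eigenvalues
$o^\cl_\gamma(\xi)+\lim\epsilon\,\partial_\gamma\log\Psi_\xi$.
As $\xi$ varies these vectors form a basis, since their constant
terms do.

The series $V_\xi$ is the same localized integral with no relative
condition at $0$. The same degeneration gives
$V_\xi=\Psi_\xi\int_{S^{[d]}}\mathsf c\cdot z$, where $\mathsf c$ is
the series of $\PP^1\times S$ relative to one fiber. The series
$\mathsf c$ is regular at $\epsilon=0$ by properness. So the integral
is regular, and its constant term is $1$. Therefore
\[
\lim_{\epsilon\to0}\epsilon\,\partial_\gamma\log V_\xi
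=\lim_{\epsilon\to0}\epsilon\,\partial_\gamma\log\Psi_\xi .
\]
For primary $t$ and $\gamma$ we have
$o^\cl_\gamma(\xi)=\int_{[\xi]}\gamma$. So the eigenvalues are
$\partial_\gamma U_\xi$, and Lemma~\ref{dt_spec} finishes the proof.
\end{proof}

\begin{proposition}\label{dt_rat}
Conjecture~\ref{conj} holds for $E\times S$ if $S$ is rational.
It holds $T$-equivariantly if $S$ is toric.
\end{proposition}
\begin{proof}
It suffices to prove the second statement. Both $V_\xi$ and
$V_\xi^\PT$ are sums, over partitions on the invariant curves of $S$,
of products of vertex and edge terms. The edge terms are the same in the
two theories, and the primary insertions depend only on the partitions.

By the main theorem of \cite{KLT}, in its cohomological limit, the
equivariant Donaldson-Thomas vertex with any three legs is the stable
pairs vertex times the Donaldson-Thomas vertex with empty legs. So
$V_\xi/V_\xi^\PT$ does not depend on $t$. Hence $U_\xi=U_\xi^\PT$, and
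$\bZ_\DT=\bZ_\PT$ by Proposition~\ref{dt_toric}.

By \cite[Proposition~20]{PP}, rationality and the Gromov-Witten/stable
pairs correspondence hold $T$-equivariantly, with all insertions, for
the product of a projective toric surface and a curve. For primary
fields this says that $\bZ_\PT=\bZ_\GW$.
\end{proof}

\begin{proposition}\label{dt_ruled}
Let $S$ be as in Notation~\ref{nota}, with $C$ of genus $g\ge1$.
Then $\bZ_\DT(E\times S)$ equals \eqref{ruled}.
\end{proposition}
\begin{proof}
First let $\beta$ be nonvertical. With $dz$ and $\theta$ as before,
the semiregularity map gives the cosection
\[
{\rm Ext}^2(I,I)_0\to\C,\qquad
\eta\mapsto\int_Xdz\wedge\theta\wedge{\rm tr}({\rm At}(I)\circ\eta).
\]
Contract the Atiyah class ${\rm At}(I)$ with
$\bar\theta\otimes\partial/\partial z\in H^1(X,T_X)$. By \cite{BF},
the cosection sends the resulting class to a nonzero multiple of
$\int_\beta\theta\wedge\bar\theta\ne0$. So the cosection is surjective,
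and the virtual class vanishes by \cite{KL}.

By Proposition~\ref{gw_ruled}, it remains to show that
$\bZ^\ver_\DT=\bZ^\ver_\GW$. We express $\bZ^\ver(E\times S)$ through
rational surfaces, by formulas which are the same in both theories.
Put $Y=E\times\PP^1$.

After a deformation, $S_0=\PP(\mathcal O\oplus\mathcal O(mx))$ for some
$x\in C$ and $m\in\Z$. Degenerate $C$ to a rational curve with $g$
elliptic tails $E_1,\dots,E_g$, keeping $x$ and the singular fibers on
the rational curve. Then $E\times S$ degenerates to the union of the
$Y\times E_j$ and $E\times S'$, with $S'$ rational. The limit curve is
of compact type, so all the insertions extend.

Vertical classes have empty boundary conditions, so the degeneration
formula is a product. Compare it with the formulas obtained by splitting
copies of $Y\times\PP^1$ off $E\times S'$, $Y\times E_j$ and
$Y\times\PP^1$. This gives
\[
\bZ^\ver(E\times S)=\bZ^\ver(E\times S')
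\prod_{j=1}^g\frac{\bZ^\ver(Y\times E_j)}{\bZ^\ver(Y\times\PP^1)},
\]
where the insertions in the denominators are pulled back from $Y$.

Next apply Lemmas~\ref{spec} and~\ref{dt_spec} to the elliptic curve
$E_j$ and the surface $Y$, with $d=0$. Since $\F_0$ has dimension one,
Lemma~\ref{ident}~(i) gives $\sO_\gamma(t,0)=\partial_\gamma U$ for some
$U$, and $\bZ^\ver(Y\times E_j)=\exp\int_{E_j}U$. By degeneration,
$\sO_\gamma(t,0)$ is the logarithmic derivative of
$\bZ^\ver(Y\times\PP^1)$ at $t$ in the direction $\omega\gamma$.

Thus $\bZ^\ver(E\times S)$ is determined by the series of $E\times S'$
and $E\times\PP^1\times\PP^1$. These agree in the two theories by
Proposition~\ref{dt_rat}.
\end{proof}

\begin{proposition}\label{dt_nef}
If $K_{S_0}$ is nef, then $\bZ_\DT(E\times S)$ equals \eqref{nef}.
\end{proposition}
\begin{proof}
We use the degenerations from the proof of Proposition~\ref{gw_nef}.
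The relative moduli space of ideal sheaves in class $\beta_1$ has
virtual dimension $-K_S\cdot\beta_1$. So \eqref{vd} again excludes
$m>0$, and \eqref{fact} holds for $\bZ_\DT$. As before, \cite{EQ} gives
$\bZ_\DT(E\times S_0)=\prod_n(1-v^n)^{-\chi(S_0)}$. The factor $B_j$ is
again read off from $\PP^1\times\PP^1$ and its blow-up at a point.
By Proposition~\ref{dt_rat}, it is the same as in Gromov-Witten theory.
\end{proof}

\begin{remark}\label{desc}
For insertions from $S$, it is shown in \cite{EQ} that the
correspondence extends to descendents, with $\tau_k(\gamma)$ matched to
$\wtau_k(\gamma)$ up to a power of $-iu$. It is asked there whether this
persists for all insertions. It does not. Take $\beta=\beta_0$ and the
insertion $\tau_1(1)\tau_0(\omega)$. By the dilaton and divisor
equations and \cite{EQ}, the Gromov-Witten series is $\chi(S)$.
On the other side, $\wtau_1(1)$ acts on the virtual class by $-n$, and
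the virtual class has degree zero for $n\ne0$ \cite{EQ}. So the
Donaldson-Thomas series is $0$, and the two differ when $\chi(S)\ne0$.
\end{remark}

\begin{thebibliography}{MNOP2}

\bibitem[ABPZ]{ABPZ} H. Arg\"uz, P. Bousseau, R. Pandharipande,
D. Zvonkine, {\em Gromov-Witten theory of complete intersections via
nodal invariants}, J. Topol. {\bf 16} (2023).

\bibitem[BO]{BO} S. Bloch, A. Okounkov, {\em The character of the
infinite wedge representation}, Adv. Math. {\bf 149} (2000).

\bibitem[BF]{BF} R.-O. Buchweitz, H. Flenner, {\em A semiregularity map
for modules and applications to deformations}, Compositio Math.
{\bf 137} (2003).

\bibitem[BR]{BR} A. Buryak, P. Rossi, {\em Double ramification cycles
and quantum integrable systems}, Lett. Math. Phys. {\bf 106} (2016).

\bibitem[BSSZ]{BSSZ} A. Buryak, S. Shadrin, L. Spitz, D. Zvonkine,
{\em Integrals of $\psi$-classes over double ramification cycles},
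Amer. J. Math. {\bf 137} (2015).

\bibitem[EQ]{EQ} D. Edidin, Z. Qin, {\em The Gromov-Witten and
Donaldson-Thomas correspondence for trivial elliptic fibrations},
arXiv:math/0601257.

\bibitem[Hu]{Hu} J. Hu, {\em Gromov-Witten invariants of blow-ups along
points and curves}, Math. Z. {\bf 233} (2000).

\bibitem[KL]{KL} Y.-H. Kiem, J. Li, {\em Localizing virtual cycles by
cosections}, J. Amer. Math. Soc. {\bf 26} (2013).

\bibitem[KLT]{KLT} N. Kuhn, H. Liu, F. Thimm, {\em The 3-fold
K-theoretic DT/PT vertex correspondence holds}, arXiv:2311.15697.

\bibitem[LQ]{LQ} Y.-P. Lee, F. Qu, {\em A product formula for log
Gromov-Witten invariants}, J. Math. Soc. Japan {\bf 70} (2018).

\bibitem[Li]{Li} J. Li, {\em A degeneration formula of GW-invariants},
J. Differential Geom. {\bf 60} (2002).

\bibitem[LW]{LW} J. Li, B. Wu, {\em Good degeneration of Quot-schemes
and coherent systems}, Comm. Anal. Geom. {\bf 23} (2015).

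\bibitem[MNOP1]{MNOP1} D. Maulik, N. Nekrasov, A. Okounkov,
R. Pandharipande, {\em Gromov-Witten theory and Donaldson-Thomas theory,
I}, Compos. Math. {\bf 142} (2006).

\bibitem[MNOP2]{MNOP2} D. Maulik, N. Nekrasov, A. Okounkov,
R. Pandharipande, {\em Gromov-Witten theory and Donaldson-Thomas theory,
II}, Compos. Math. {\bf 142} (2006).

\bibitem[MO]{MO} D. Maulik, A. Oblomkov, {\em Donaldson-Thomas theory of
$\mathcal A_n\times\PP^1$}, Compos. Math. {\bf 145} (2009).

\bibitem[MP]{MP} D. Maulik, R. Pandharipande, {\em A topological view of
Gromov-Witten theory}, Topology {\bf 45} (2006).

\bibitem[MPT]{MPT} D. Maulik, R. Pandharipande, R. Thomas, {\em Curves
on K3 surfaces and modular forms}, J. Topol. {\bf 3} (2010).

\bibitem[MR]{MR} D. Maulik, D. Ranganathan, {\em The GW/PT conjectures
for toric pairs}, arXiv:2603.07772.

\bibitem[Ob]{Ob} G. Oberdieck, {\em Marked relative invariants and GW/PT
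correspondences}, arXiv:2112.11949.

\bibitem[ObP]{ObP} G. Oberdieck, A. Pixton, {\em Quantum cohomology of
the Hilbert scheme of points on an elliptic surface}, arXiv:2312.13188.

\bibitem[Ok]{Ok} A. Okounkov, {\em Lectures on K-theoretic computations
in enumerative geometry}, IAS/Park City Math. Ser. {\bf 24} (2017).

\bibitem[OP1]{OP1} A. Okounkov, R. Pandharipande, {\em Gromov-Witten
theory, Hurwitz theory, and completed cycles}, Ann. of Math. {\bf 163}
(2006).

\bibitem[OP2]{OP2} A. Okounkov, R. Pandharipande, {\em Virasoro
constraints for target curves}, Invent. Math. {\bf 163} (2006).

\bibitem[OP3]{OP3} A. Okounkov, R. Pandharipande, {\em The local
Donaldson-Thomas theory of curves}, Geom. Topol. {\bf 14} (2010).

\bibitem[PP]{PP} R. Pandharipande, A. Pixton, {\em Gromov-Witten/Pairs
correspondence for the quintic 3-fold}, J. Amer. Math. Soc. {\bf 30}
(2017); numbering as in arXiv:1206.5490.

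\bibitem[Par]{Par} J. Pardon, {\em Universally counting curves in
Calabi-Yau threefolds}, arXiv:2308.02948.

\bibitem[PSZ]{PSZ} P. Pushkar, A. Smirnov, A. Zeitlin, {\em Baxter
Q-operator from quantum K-theory}, Adv. Math. {\bf 360} (2020).

\end{thebibliography}
\end{document}
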